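# ALL-ORDER HIGH-ENERGY CORRECTIONS TO TIMELIKE, SPACELIKE AND DOUBLE DVCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon coefficient function of deeply virtual Compton scattering is known to two loops. We obtain its leading high-energy logarithms to all orders in $\alpha_s$, in closed form, in the $\overline{\rm MS}$ scheme and for arbitrary spacelike or timelike photon virtualities. The same calculation gives the pure-singlet quark coefficient function and the gluon-to-quark evolution kernel with its full skewness dependence. The result reproduces the high-energy limit of the two-loop calculation and predicts the leading term at three loops and beyond. The ratio of the resummed timelike and spacelike gluon coefficient functions tends to $i$. Under two additional hypotheses we also sum the gluon double logarithms at the partonic threshold.

---

Generalized parton distributions (GPDs) describe how quarks and gluons are distributed in longitudinal momentum and transverse position inside the nucleon. Their cleanest probes are deeply virtual Compton scattering (DVCS), timelike Compton scattering (TCS) and double DVCS, in which both photons are virtual. Ultraperipheral collisions and electron-ion colliders reach these reactions at small skewness, where gluons are abundant.

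Pire, Szymanowski and Wagner [1] showed that the next-to-leading order corrections are large there, and that they differ between DVCS and TCS. The difference follows from analytic continuation in the photon virtuality [2]. The two-loop singlet coefficient functions of DVCS were later computed by Braun, Ji and Schoenleber [3], who again found large gluon effects. Three-loop results for DVCS [4] and two-loop results for double DVCS [5] are restricted to the nonsinglet sector. Threshold resummation [6] covers only the quark coefficient function.

In this paper we determine the leading high-energy term of the singlet coefficient functions at every order. The framework is that of Catani and Hautmann for inclusive scattering [7]. We also use the treatment of dimensional regularization by Ciafaloni and Colferai [8], who related the forward gluon-to-quark anomalous dimension to the residue of a collinear pole. Bonvini, Frixione and Stagnitto recently found that anomalous dimension to all orders [9].

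Among exclusive reactions, this resummation has been carried out for vector mesons [10, 11], whose impact factors have no collinear pole. DVCS has been studied in the BFKL approach [12], and the shockwave and collinear descriptions have been matched at lowest order [13]. The Compton impact factor does have a collinear pole, and its subtraction depends on the skewness at every order, so it cannot be taken from the forward case. To our knowledge this subtraction has not been performed before.

We consider
$$\gamma^{(*)}(q)\,N(p)\to\gamma^{(*)}(q')\,N(p')$$
at leading twist, with massless quarks. Let $Q_1^2=-q^2$, $Q_2^2=-q'^2$ and $W=(p+p')\cdot(q+q')/2$. The scaling variables are
$$\xi=\frac{Q_1^2+Q_2^2}{2W},\qquad \eta=\frac{Q_1^2-Q_2^2}{2W}.$$
DVCS has $Q_1^2=Q^2$, $Q_2^2=0$ and $\xi=\eta$. TCS has $Q_1^2=0$, $Q_2^2=-Q^2$ and $\xi=-\eta$. With $\bar u=1-u$ we also define
$$Q_u^2=uQ_1^2+\bar uQ_2^2-i0,\qquad \xi_u=Q_u^2/W=\xi+(2u-1)\eta-i0 .$$

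The Compton form factor for transverse photons is
$$\mathcal H=-\int_{-1}^1dx\Big[\sum_qT^qH^q+T^gH^g\Big],\qquad T_0^q=\frac{e_q^2}{x-\xi+i0}+\frac{e_q^2}{x+\xi-i0},$$
where $T_0^q$ is the Born term and $H^g\to xg(x)$ in the forward limit. The same coefficient functions enter $\mathcal E$. We write $T^{PS}$ for the pure-singlet part of $T^q$, $\mu$ for the factorization scale, and
$$\bar\alpha=\frac{\alpha_sC_A}{\pi},\qquad \kappa=\alpha_sT_F\sum_qe_q^2,\qquad x_0=\max(|\xi|,\eta),\qquad Y=\ln\frac{|x|}{x_0}.$$

Three universal functions of a variable $a$ are needed. The BFKL anomalous dimension $\gamma(a)=a+2\zeta_3a^4+2\zeta_5a^6+\dots$ solves $a\chi(\gamma)=1$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Its integral is
$$S(a)=\int_0^a\frac{da'}{a'}\,\gamma(a')=a+\tfrac12\zeta_3a^4+\dots$$
The $\overline{\rm MS}$ normalization factor of the gluon density is [7]
$$R=\left[\frac{\Gamma(1-\gamma)\,\chi(\gamma)}{-\gamma\,\chi'(\gamma)\,\Gamma(1+\gamma)}\right]^{1/2}\exp\left[\gamma\psi(1)+\int_0^\gamma d\gamma'\,\frac{\psi'(1)-\psi'(1-\gamma')}{\chi(\gamma')}\right],\tag{1}$$
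with expansion $R=1+\frac83\zeta_3a^3-\frac34\zeta_4a^4+\frac{22}5\zeta_5a^5+\dots$

Our main result is that, for $|x|\gg x_0$,
$$T^g\simeq-\frac{i\kappa\bar\alpha}{2|x|}\sum_{n\ge0}c_{n+1}\frac{(\bar\alpha Y)^n}{n!},\qquad T^{PS}\simeq\frac{2C_F}{C_A}\,x\,T^g .\tag{2}$$
At each order in $\alpha_s$, the omitted terms have fewer powers of $Y$ or are suppressed by $x_0/|x|$. The coefficients are generated by
$$\boxed{\;c(a)=\sum_{n\ge0}c_na^n=\frac{R\,h(\gamma)}{\gamma}-\frac{B(S)}{a}\;}\tag{3}$$
where
$$h(\gamma)=\frac{2(1+\gamma)(2-\gamma)}{1-\gamma}\,\frac{\Gamma^3(1+\gamma)\Gamma(1-\gamma)}{\Gamma(2+2\gamma)}\int_0^1du\,\frac{(u\bar u)^{1-\gamma}}{\xi_u}\left(\frac{Q_u^2}{\mu^2}\right)^{\gamma},\tag{4}$$
$$B(S)=\sum_{m\ge0}\rho_m\frac{(-S)^m}{m!},\qquad \rho(\epsilon)=\sum_{m\ge0}\rho_m\epsilon^m=\frac{4\,\Gamma(1+2\epsilon)}{\Gamma^2(1+\epsilon)}\int_0^1du\,\frac{(u\bar u)^{1+\epsilon}}{\xi_u}.\tag{5}$$
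The coefficient $c_n$ belongs to $n+1$ loops. At one loop $T^g$ has no $1/|x|$ tail, and $-i\kappa c_0$ is its integral over all real $x$.

---

The derivation rests on two standard results: collinear factorization of the Compton amplitude [14], and leading-logarithmic high-energy factorization [15] in $4+2\epsilon$ dimensions [7]. Coefficient functions do not depend on the target or on the momentum transfer. We may therefore use on-shell partons at $t=0$.

For an even function $f$, consider the transform
$$f_N=\int_{-\infty}^{\infty}dx\,(1+x^2/x_0^2)^{-N/2}f(x).$$
A tail $Y^n/(2|x|\,n!)$ gives the leading pole $N^{-n-1}$. The terms we seek are thus of order $\alpha_sa^n$ with $a=\bar\alpha/N$, and the first relation in (2) reads $T^g_N=-i\kappa\,c(a)$. The running of the coupling costs a power of $\alpha_s$ without a pole in $N$ and does not enter.

Collinear factorization states that the unsubtracted gluon amplitude is
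$$\hat T^g=T^g\otimes\Gamma^{gg}+\sum_qT^q\otimes\Gamma^{qg},\qquad \epsilon\,\alpha_s\frac{\partial\Gamma}{\partial\alpha_s}=K\otimes\Gamma .\tag{6}$$
Here $T^{q,g}$ are regular at $\epsilon=0$, the matrix $\Gamma$ is the identity plus pure poles in $\epsilon$, and $K$ is the GPD evolution kernel.

Poles at $N=0$ come only from gluon exchange in the $t$ channel. Hence $K^{gg}$ and $K^{gq}$ are of order $a^n$, while $K^{qg}$, $K^{qq}$, $T^g$ and $T^q-T_0^q$ are of order $\alpha_sa^n$ [7]. In the second term of (6) only $T_0^q$ survives.

Each rung of the gluon ladder carries a momentum fraction much larger than $x_0$, so the ladder is the forward one [10]. The gluon operator $F^{+i}F^{+i}$ couples to it as $\mathbf k^2A^+A^+$, independently of its own momentum fraction and of $\eta$. The transform of $\Gamma^{gg}$ is therefore the forward factor $e^{S/\epsilon}$ [7]. The quark operator couples through a quark loop with momentum fractions of order $x_0$, and it retains the skewness.

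Denote the transforms of $\hat T^g$, $\sum_qT_0^q\otimes\Gamma^{qg}$ and $\sum_qT_0^q\otimes K^{qg}$ by $-i\kappa A$, $-i\kappa Z$ and $-i\kappa P$. Then (6) becomes
$$A=c(a,\epsilon)\,e^{S/\epsilon}+Z,\qquad aZ=\frac1\epsilon\int_0^ada'\,P(a')\,e^{S(a')/\epsilon},\tag{7}$$
with $c(a,0)=c(a)$. Both $c$ and $P$ are unknown at this stage.

High-energy factorization states that $A=\int d^{2+2\epsilon}\mathbf k\;\phi(\mathbf k^2)\,\mathcal F(\mathbf k)$, where $\mathcal F$ solves the BFKL equation
$$\mathcal F(\mathbf k)=\delta(\mathbf k)+\frac{a\,e^{\epsilon\psi(1)}}{\mu^{2\epsilon}}\int\frac{d^{2+2\epsilon}\mathbf l}{\pi^{1+\epsilon}\,\mathbf l^2}\left[\mathcal F(\mathbf k-\mathbf l)-\frac{\mathbf k^2\,\mathcal F(\mathbf k)}{2(\mathbf k-\mathbf l)^2}\right].\tag{8}$$
The impact factor $\phi$ is the overlap of the two photon wave functions $\boldsymbol\psi_j(\mathbf l)=\mathbf l/(\mathbf l^2+v\bar vQ_j^2)$:
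$$\phi=\frac{W e^{\epsilon\psi(1)}}{2\mu^{2\epsilon}\,\mathbf k^2}\int_0^1dv\left[1-\frac{2v\bar v}{1+\epsilon}\right]J,$$
$$J=\int\frac{d^{2+2\epsilon}\mathbf l}{\pi^{1+\epsilon}}\,\big[\boldsymbol\psi_1(\mathbf l+\mathbf k)-\boldsymbol\psi_1(\mathbf l)\big]\cdot\big[\boldsymbol\psi_2(\mathbf l+\mathbf k)-\boldsymbol\psi_2(\mathbf l)\big].$$
The bracket in $\phi$ is the $\gamma\to q\bar q$ spin sum, averaged over $2+2\epsilon$ polarizations. We take $Q_j^2>0$ and continue with $Q_j^2\to Q_j^2-i0$ at the end.

We first evaluate $\phi$ exactly in $\epsilon$. Combining the two denominators with a Feynman parameter $u$ gives
$$J=2\Gamma(1-\epsilon)\int_0^1du\,(v\bar vQ_u^2)^\epsilon\left[\frac{1+\epsilon}{\epsilon}\big((1+s)^\epsilon-1\big)+s(1+s)^{\epsilon-1}\right],\qquad s=\frac{u\bar u\,\mathbf k^2}{v\bar v\,Q_u^2}.$$
Let $\nu$ be a Mellin variable and $\delta=\nu+\epsilon$. After one integration by parts, the integral of the last bracket against $s^{\nu-2}ds$ equals
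$$\frac{2+\epsilon-\nu}{1-\nu}\,\frac{\Gamma(\nu)\Gamma(1-\delta)}{\Gamma(1-\epsilon)} .$$
The $v$ integral then has weight $(v\bar v)^{\delta-1}$ and is a sum of two beta functions. For $\nu,\epsilon>0$ and $\delta<1$ we obtain
$$\nu\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}\left(\frac{\mathbf k^2}{\mu^2}\right)^\nu\phi=\frac{h(\nu,\epsilon)}{\nu+\epsilon},\tag{9}$$
$$\begin{aligned}h(\nu,\epsilon)={}&2e^{\epsilon\psi(1)}\,\frac{2+\epsilon-\nu}{1-\nu}\,\frac{\Gamma(1+\nu)\Gamma(1-\delta)\Gamma^2(1+\delta)}{\Gamma(1+2\delta)}\\&\times\left[1-\frac{\delta}{(1+\epsilon)(1+2\delta)}\right]\int_0^1du\,\frac{(u\bar u)^{1-\nu}}{\xi_u}\left(\frac{Q_u^2}{\mu^2}\right)^\delta .\end{aligned}\tag{10}$$
This function is holomorphic near $\nu=\epsilon=0$, also when one photon is real, and $h(\gamma,0)$ is the function (4). The pole at $\nu=-\epsilon$ in (9) is the collinear singularity of the quark loop.

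Next we treat the ladder. The integral operator multiplying $a$ in (8) maps $(\mathbf k^2)^{\nu-1-\epsilon}$ to $\mu^{-2\epsilon}(\mathbf k^2)^{\nu-1}X(\nu,\epsilon)/\nu$, where
$$X(\nu,\epsilon)=\nu\,e^{\epsilon\psi(1)}\,\Gamma(\epsilon)\left[\frac{\Gamma(\nu)\Gamma(1-\nu)}{\Gamma(\nu+\epsilon)\Gamma(1-\nu+\epsilon)}-\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}\right].$$
The product of $\nu$ and the bracket is holomorphic near the origin and vanishes at $\epsilon=0$. Hence $X$ is holomorphic there too, with
$$X(\nu,0)=\nu\chi(\nu),\qquad X(-\epsilon,\epsilon)=e^{\epsilon\psi(1)}\,\frac{\Gamma^2(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}.\tag{11}$$

Let $G=\sum_ng_na^n$ be the integral of $\mathcal F$ over $\mathbf k^2<\mu^2$. For $n\ge1$, the term of order $a^n$ in $\mathcal F$ is proportional to $(\mathbf k^2)^{n\epsilon-1-\epsilon}$. Equation (8) therefore gives $g_0=1$ and $(n+1)\epsilon\,g_{n+1}=X(n\epsilon,\epsilon)\,g_n$. In terms of $D=\epsilon\,a\,\partial_a$, this recursion and (9) read
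$$DG=aX(D,\epsilon)\,G,\qquad \frac{X(D,\epsilon)}{D+\epsilon}\,G=\frac{G-1}{a},\qquad A=\frac{h(D,\epsilon)}{D+\epsilon}\,G .\tag{12}$$
All these relations are understood order by order in $a$.

Put $U=(DG)/G$. The first relation in (12) becomes $U=aX(U+D,\epsilon)\cdot1$. It fixes each order of $U$ from the lower ones without any division by $\epsilon$, so $U$ is regular at $\epsilon=0$. There it obeys $a\chi(U)=1$, which means $U=\gamma+O(\epsilon)$. Integration gives $G=e^{S/\epsilon}[R+O(\epsilon)]$, and the finite factor is the function (1) computed in [7]. For any $f$ holomorphic near the origin, it follows that
$$f(D,\epsilon)\,G=G\,f(U+D,\epsilon)\cdot1=e^{S/\epsilon}\big[R\,f(\gamma,0)+O(\epsilon)\big].\tag{13}$$

Equation (13) does not apply directly to $A$, because of the denominator $D+\epsilon$. However, the second relation in (12) has the same denominator, so the BFKL equation itself can be used to remove it. From (10) and (11), the ratio $h(-\epsilon,\epsilon)/X(-\epsilon,\epsilon)$ is exactly the function $\rho(\epsilon)$ of (5). Therefore
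$$h(\nu,\epsilon)=\rho(\epsilon)\,X(\nu,\epsilon)+(\nu+\epsilon)\,r(\nu,\epsilon)$$
with $r$ holomorphic. Inserting this in (12) and using (13), we find
$$A=\rho\,\frac{G-1}{a}+r(D,\epsilon)\,G=e^{S/\epsilon}\,\Phi(a,\epsilon)-\frac{\rho(\epsilon)}{a},\tag{14}$$
where $\Phi$ is regular at $\epsilon=0$. Since $1/a=X(\gamma,0)/\gamma$,
$$\Phi(a,0)=R\left[\frac{\rho_0}{a}+r(\gamma,0)\right]=\frac{R\,h(\gamma)}{\gamma}.$$

Now equate (7) and (14) and multiply by $e^{-S/\epsilon}$. The product $Ze^{-S/\epsilon}$ contains only negative powers of $\epsilon$, and $c(a,\epsilon)$ contains none. The separation is therefore unique:
$$c(a,\epsilon)=\Phi-\frac1a\big[\rho\,e^{-S/\epsilon}\big]_{\ge0},\qquad aZ=-e^{S/\epsilon}\big[\rho\,e^{-S/\epsilon}\big]_{<0},\tag{15}$$
where the subscripts select powers of $\epsilon$. The $\epsilon^0$ term of $\rho\,e^{-S/\epsilon}$ is $B(S)$. This proves (3).

For a quark target, $\mathcal F$ is replaced by $(C_F/C_A)[\mathcal F-\delta(\mathbf k)]$, and $\Gamma^{gq}$ has the transform $(C_F/C_A)(e^{S/\epsilon}-1)$ [7]. The role of $H^g$ is played by $x\sum_qH^{q(+)}$, where $H^{q(+)}(x)=H^q(x)-H^q(-x)$. Let $-i\kappa c^{PS}$ be the transform of $T^{PS}/(2x)$. Factorization gives
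$$\frac{C_F}{C_A}\big(A-A|_{a=0}\big)=c^{PS}+\frac{C_F}{C_A}\,c\,\big(e^{S/\epsilon}-1\big)+\text{pure poles}.$$
With (7) this yields $c^{PS}=(C_F/C_A)(c-c_0)$, which is the second relation in (2).

Equation (15) also determines the evolution kernel. The simple pole of $aZ$ has residue $\int_0^SB(S')\,dS'$ according to (15), and $\int_0^aP(a')\,da'$ according to (7). Thus $P=\gamma B(S)/a$. The imaginary part of the Born amplitude is $\pi\sum_qe_q^2H^{q(+)}(\xi,\eta)$, and $\xi$ is arbitrary. The kernel that feeds $H^g$ into $dH^{q(+)}(y,\eta)/d\ln\mu^2$ therefore has the transform
$$K_N^{qg}(y,\eta)=\frac{\alpha_sT_F}{\pi}\,\frac{\gamma}{a}\;\mathrm{Re}\,B(S)\Big|_{\xi=y},\tag{16}$$
in both the DGLAP and the ERBL regions.

Double DVCS also has a longitudinal amplitude, normalized here so that its forward imaginary part is $\pi F_L/\xi$. In this case the spin sum is replaced by $4v^2\bar v^2Q_1Q_2$ and $\boldsymbol\psi_j$ by $1/(\mathbf l^2+v\bar vQ_j^2)$. At $\epsilon=0$ one has $J=2\int_0^1du\,s/[(1+s)\,v\bar vQ_u^2]$. There is no collinear pole, and (13) gives directly
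$$c_L(a)=4R\,\frac{\Gamma^3(1+\gamma)\Gamma(1-\gamma)}{\Gamma(2+2\gamma)}\int_0^1du\,\frac{(u\bar u)^{1-\gamma}}{\xi_u}\,\frac{Q_1Q_2}{Q_u^2}\left(\frac{Q_u^2}{\mu^2}\right)^\gamma .$$

---

When one photon is real, the $u$ integrals are elementary. We find $\rho=1/[\xi(1+2\epsilon)]$, so that $B=e^{2S}/\xi$ and
$$\boxed{\;\xi\,c(a)=\frac{1+\gamma}{\gamma(1-\gamma)}\,\frac{\Gamma^3(1+\gamma)\Gamma(1-\gamma)}{\Gamma(2+2\gamma)}\,R\,e^{\gamma\ell}-\frac{e^{2S}}{a}\;}\tag{17}$$
For DVCS, $\xi=\eta$ and $\ell=\ln(Q^2/\mu^2)$. For TCS, $\xi=-\eta$ and $\ell=\ln(Q^2/\mu^2)-i\pi$, in agreement with the continuation rule of [2]. Through four loops,
$$\begin{aligned}\xi c_0&=\ell-2,\\ \xi c_1&=\tfrac12\ell^2,\\ \xi c_2&=\tfrac16\ell^3+2\ell+\tfrac83\zeta_3-\tfrac{10}3,\\ \xi c_3&=\tfrac1{24}\ell^4+\ell^2+\big(\tfrac{14}3\zeta_3-2\big)\ell+\tfrac{16}3-\zeta_3-\tfrac{15}4\zeta_4 .\end{aligned}\tag{18}$$
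The last two lines are new. For double DVCS, the two-loop coefficient $c_1$ from (3) is already new.

No fixed-order coefficient function was used in the derivation, so the known results provide independent checks.

At $\eta=0$, equation (5) gives $\xi B=\frac12e^{2S}+\frac16e^{2S/3}$. Then (16) becomes
$$yK_N^{qg}=\frac{2\alpha_sT_F}{3\pi}\Big[1+\tfrac53a+\tfrac{14}9a^2+\big(\tfrac{82}{81}+2\zeta_3\big)a^3+\dots\Big].$$
This is the forward series of [7, 9], summed over quark and antiquark.

For DVCS we compare with the Supplemental Material of [3], which uses $z=(\xi-x)/(2\xi)$, $C_g=-\xi^2T^g$, $C_q=-\xi T^q$ and the expansion parameter $a_s=\alpha_s/4\pi$. At one loop,
$$C_g=\frac{\kappa}{16\pi}\big[g(z)+g(\bar z)\big],\qquad g(z)=\frac{\ln z}{\bar z^2}\left[\frac{2(1+z)}{z}-2\ell-\ln z\right].$$
The integration contour can be rotated to the line $\mathrm{Re}\,z=\frac12$, on which the two terms contribute equally. To its right, $g$ has only a pole at $z=1$, with residue $4-2\ell$. This gives $\int dx\,T^g=-i\kappa(\ell-2)/\xi$ and confirms $c_0$.

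At two loops, the gluon and pure-singlet terms of [3] are $a_s^2T_F\sum_qe_q^2$ times
$$\frac{C_FC_g^{(F)}+C_AC_g^{(A)}}{4z^2\bar z^2}\qquad\text{and}\qquad\frac{C_FC_{PS}}{2z\bar z}.$$
Collecting the highest powers of $z$, we find $C_g^{(A)}\simeq8z^3\Omega$ and $C_{PS}\simeq16z^2\Omega$ with the same function $\Omega$. With $H_0=\ln z$ and $H_1=-\ln\bar z$, it reduces to
$$\begin{aligned}\Omega={}&\ell^2(H_0+H_1)-\ell\,\big[H_1^2-H_0^2-2H_0H_1+4\mathrm{Li}_2-2\zeta_2\big]\\&+\Big[\tfrac13H_0^3+H_0^2H_1-\tfrac12H_0H_1^2+\tfrac13H_1^3-3H_0\mathrm{Li}_2+3\mathrm{Li}_3+3S_{1,2}-\zeta_2(H_0+H_1)-3\zeta_3\Big].\end{aligned}$$
For $z\to-\infty-i0$, with $L=\ln|z|$,
$$H_0=L-i\pi,\quad H_1\to-L,\quad \mathrm{Li}_2\to-\tfrac12L^2-\zeta_2,\quad \mathrm{Li}_3\to-\tfrac16L^3-\zeta_2L,\quad S_{1,2}\to\tfrac16L^3+\zeta_3 .$$
Both square brackets vanish in this limit, and $\Omega\to-i\pi\ell^2$. This reproduces both relations in (2) with $\xi c_1=\ell^2/2$.

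The $C_F$ part of the gluon term must have no $1/|x|$ tail. In terms of harmonic polylogarithms, its highest powers are $C_g^{(F)}\simeq8z^3[(z-2)\omega_3+\omega_2-H_0-H_1]$, with
$$\omega_2=H_{1,0}-H_2+\zeta_2,\qquad \omega_3=H_3+H_{1,2}-H_{2,0}-H_{1,1,0}-\zeta_2(H_0+H_1)+3\zeta_3 .$$
The limits above give $\omega_3\to0$. Integrating $\omega_3'=-\omega_2/(z\bar z)$ then gives $z\omega_3+\omega_2\to-i\pi$. The bracket vanishes, as required.

We can now compare the two reactions beyond two loops. At $\mu=Q$, equation (18) gives:

| | $\xi c_1$ (two loops) | $\xi c_2$ (three loops) | $\xi c_3$ (four loops) |
|---|---|---|---|
| DVCS | $0$ | $-0.13$ | $0.07$ |
| TCS | $-4.93$ | $-0.13-1.12\,i$ | $-5.74-11.34\,i$ |

In DVCS the two terms of (17) nearly cancel from two to four loops. The cancellation ends at five loops, where $\xi c_4=\frac{34}3\zeta_3+\frac{42}5\zeta_5-\frac{154}{15}\approx12.1$. In TCS the phase $e^{-i\pi\gamma}$ multiplies only the first term of (17), and the cancellation fails already at two loops. Small high-energy logarithms in DVCS thus do not imply small ones in TCS.

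The limit $\bar\alpha Y\to\infty$ of the resummed series can also be found. With $w=1/a$, the sum in (2) equals $\oint\frac{dw}{2\pi i}\,e^{w\bar\alpha Y}c(1/w)$ on a large circle, so we need the rightmost singularity in $w$.

Consider $\chi$ in the strip $|\mathrm{Re}\,\gamma|<\frac12$, where it has one pole. On the right edge $\chi$ is real and at most $w_0=4\ln2$. On the left edge, the identity $\chi(\gamma)=\chi(\gamma+1)+2/\gamma$ gives $\mathrm{Re}\,\chi\le w_1$ for some $0<w_1<w_0$. At both ends of the strip, $\mathrm{Re}\,\chi\to-\infty$. By the argument principle, $\chi(\gamma)=w$ has exactly one simple root in the strip whenever $\mathrm{Re}\,w>w_1$ and $w\notin(w_1,w_0]$. Hence (17) is analytic in this cut half-plane.

At the branch point $w_0$ one has $\gamma\to\frac12$ and $R\propto(w-w_0)^{-1/4}$, while $e^{2S}$ stays bounded. The sum therefore behaves as a universal constant times $h(\frac12)\,(\bar\alpha Y)^{-3/4}e^{w_0\bar\alpha Y}$. Since $h_{TCS}(\gamma)=-e^{-i\pi\gamma}h_{DVCS}(\gamma)$ at equal $\eta$ and $Q$, the leading-logarithmic coefficient functions satisfy
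$$\frac{T^g_{TCS}}{T^g_{DVCS}}\;\longrightarrow\;i\qquad(\bar\alpha Y\to\infty)\tag{19}$$
for any fixed $\mu$. This ratio was studied at one loop in [1].

---

The separation of poles used in (15) also applies near $x=\xi$, where the gluon coefficient function contains double logarithms. This last result is conditional, and nothing above depends on it.

For DVCS or TCS, let $\lambda=\ln z$ and $C_\Delta=C_A-C_F$, and write $C_g\simeq T_F\sum_qe_q^2\;\mathcal C/(2z)$ as $z\to0$. We assume two properties:

* (a) At $n$ loops, the unsubtracted function $\hat{\mathcal C}$ is a linear combination of $z^{k\epsilon}$, $k=0,\dots,n$, with coefficients that are Laurent series in $\epsilon$.
* (b) On the leading logarithms multiplying $1/z$, the evolution kernels act by multiplication. The factors are $2a_sC_F\lambda$ for $K^{qq}$, $2a_sC_A\lambda$ for $K^{gg}$, and $a_s$ times a series in $a_s\lambda^2$ for $K^{qg}$. The kernel $K^{gq}$ does not contribute.

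Their analogues in the quark channel follow from the factorization in [6]. We have not proved them for gluons.

We follow the method that Vogt developed for inclusive scattering at large $x$ [16]. Set $\ell=0$ and count $\lambda$ and $1/\epsilon$ as equally large. By (6) and (b), the highest pole at $n$ loops is $\lambda^{n-1}/\epsilon^n$. By (a), the leading term is then $\epsilon^{1-2n}$ times a polynomial of degree at most $n$ in $z^\epsilon$, divisible by $(z^\epsilon-1)^{n-1}$.

Such a polynomial has two free coefficients. They are fixed by the $\epsilon^{-n}$ and $\epsilon^{1-n}$ terms, which involve only the coefficient functions through one loop and the kernels through two loops. From [3], the one-loop terms are $a_sC_F\lambda^2$ for quarks and $a_s(\lambda+\ell)$ for gluons. The two-loop gluon term $a_s^2(C_A+2C_F)\lambda^2\ell$ then gives $K^{qg}=a_s-a_s^2C_\Delta\lambda^2+\dots$

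It thus suffices to exhibit one function of the form (a) that factorizes with these data. Take
$$\hat{\mathcal C}=b(\tau)\,\frac{e^{C_AV}-e^{C_FV}}{2C_\Delta\lambda},\qquad V=\frac{2a_s(z^\epsilon-1)}{\epsilon^2},\qquad b(\tau)=\frac{\tau}{1-e^{-\tau}},\qquad \tau=\epsilon\lambda .$$
Write $e^{C_jV}=E_j\Gamma_j$ for $j=A,F$, where $\Gamma_j=e^{2a_sC_j\lambda/\epsilon}$ and $E_j=e^{a_sC_j\lambda^2}+O(\epsilon)$. The factor $E_F$ is the quark coefficient function [6]. With $\sigma=2a_sC_\Delta\lambda^2$, we have $\hat{\mathcal C}=\mathcal C\,\Gamma_A+E_F\Gamma^{qg}$, where
$$\mathcal C=\frac{bE_A-E_F\,[b\,e^{-\sigma/\tau}]_{\ge0}}{2C_\Delta\lambda},\qquad \Gamma^{qg}=-\frac{\Gamma_A\,[b\,e^{-\sigma/\tau}]_{<0}}{2C_\Delta\lambda}.$$

The $\epsilon^0$ term of $b\,e^{-\sigma/\tau}$ is Vogt's function $\mathcal B(\sigma)=\sum_mB_m\sigma^m/(m!)^2=1-\sigma/2+\sigma^2/24+\dots$, where $B_m$ are the Bernoulli numbers. The operator $\tau\partial_\sigma+1$ annihilates $b\,e^{-\sigma/\tau}$, so it maps the negative-power part to $-\mathcal B(\sigma)$. Hence $\Gamma^{qg}$ obeys the evolution equation in (6) with $K^{qg}=a_s\mathcal B(\sigma)$, whose first two terms are the required ones.

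Restoring the scale dependence through $V\to Ve^{\epsilon\ell}$, we obtain under (a) and (b)
$$\mathcal C=\frac{e^{a_sC_A(\lambda^2+2\lambda\ell)}-e^{a_sC_F(\lambda^2+2\lambda\ell)}\,\mathcal B(2a_sC_\Delta\lambda^2)}{2C_\Delta\lambda}.\tag{20}$$
For both reactions the branch is fixed by $\lambda+\ell=\ln[W(\xi-x-i0)/\mu^2]$. At $\ell=0$,
$$\mathcal C=a_s\lambda+\frac{C_A+5C_F}{6}\,a_s^2\lambda^3+\frac{C_A^2+5C_F^2}{12}\,a_s^3\lambda^5+\dots$$
The first term matches the one-loop input. The second was not used as input, and it agrees with Eq. (10) of [3].

For applications to DVCS and TCS at small skewness, the terms of (2) with $n\ge1$, taken at $|x|>x_0$, can be added to the two-loop coefficient functions without double counting. The GPDs should then be evolved with the resummed kernels $\gamma$ and (16). We have not evaluated Compton form factors for a GPD model. Next-to-leading high-energy logarithms are known to be important in inclusive scattering, and they remain to be computed for these reactions.
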